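# Uniform Long-Time Asymptotics for the Korteweg–de Vries Equation with Steplike Initial Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the leading term of the solution of the Korteweg–de Vries shock problem as $t\to\infty$, uniformly on the whole line. Both transition regions are included. Exponential decay of the data is replaced by a finite first moment, and eigenvalues and a resonance are allowed.

## 1. Introduction

We consider the Cauchy problem for the Korteweg–de Vries (KdV) equation
$$q_t=6qq_x-q_{xxx},\qquad q(x,0)=q_0(x),\tag{1.1}$$
with real initial data such that, for some $c>0$,
$$\int_0^\infty(1+x)\big(|q_0(x)|+|q_0(-x)+c^2|\big)\,dx<\infty,\tag{1.2}$$
$$q_0'\in H^3(\mathbb R),\qquad q_0',\,q_0''\in L^1(\mathbb R).\tag{1.3}$$
By [ILS] (see also [L, Thm. 1.1]) there is a unique global solution for which $q(\cdot,t)-\frac{c^2}{2}(\tanh x-1)$ is continuous in $t$ with values in $H^4(\mathbb R)$. The expected picture as $t\to+\infty$, which goes back to Gurevich and Pitaevskii [GP], has three parts:

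- For $x<-6c^2t$ the solution approaches the constant $-c^2$.
- For $-6c^2t<x<4c^2t$ it is a modulated elliptic wave.
- For $x>4c^2t$ it consists of solitons.

Khruslov [Kh] discovered the train of asymptotic solitons at distance $O(\log t)$ from the leading front. Egorova, Gladka, Kotlyarov and Teschl [EGKT] treated the three sectors by nonlinear steepest descent. They assumed exponentially decaying, nonresonant data and excluded the neighborhoods of both fronts. Their elliptic formula was expressed through Jacobi functions in [EGT]. Egorova, Piorkowski and Teschl [EPT] completed its justification, admitted a resonance, and obtained the error $O(t^{-1})$, again for exponentially decaying data and away from the fronts. Polynomially decaying data were treated for $x\ge4c^2t$ in [EMT1], [EMT2].

Transition regions have been analyzed in related problems with analytic scattering data. Bertola and Minakov [BM] studied the leading front for the focusing modified KdV equation. See [CG] for the small dispersion limit, and [PL] for the defocusing modified equation with step data. For (1.1) we know of no result that holds across the fronts, and of none in the elliptic sector without exponential decay.

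Our aim is to close both gaps. Under (1.2) and (1.3) alone we prove the following.

- Let $M(t)\to\infty$ arbitrarily slowly. Uniformly for $x\le4c^2t-M(t)\log t$, the solution equals the elliptic wave (5.1), continued by $-c^2$ to the left, up to $o(1)$ (Theorem 6.1). The condition $M(t)\to\infty$ cannot be dropped.
- Let $M$ be fixed. Uniformly for $x\ge4c^2t-M\log t$, the solution is an explicit sum of solitons up to $o(1)$ (Theorem 3.1).

Together these describe the solution in $L^\infty(\mathbb R)$. The main new result is Theorem 6.1. The formulas in Theorem 3.1 are of the known form [Kh], [EMT1], and we prove them for our class of data.

The proof uses no contour deformation and no parametrix. The spectral theorem bounds the solution of the Riemann–Hilbert problem uniformly in $(x,t)$, and the oscillating terms of the jump relations then disappear in weak limits. The $g$-function is that of [KM1], [EGKT], following [DVZ]. Studying limit points through Herglotz functions is in the spirit of Remling [R] and Kotani [Ko], and we use the $\xi$-function of Gesztesy and Simon [GS]. Piorkowski [P] proposed replacing parametrices by a priori estimates. The discretization in Lemma 4.2 adapts a device from weighted approximation [T].

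Section 2 contains the a priori estimate, and Section 3 treats the solitons. In Section 4 the rest of the line is reduced to a model problem, which is solved in Sections 5 and 6.

We stress that the argument gives no rate of convergence. Where the hypotheses of [EGKT] or [EPT] hold and the fronts are excluded, their error terms are finer than ours. We also do not describe the lower order terms near $x=-6c^2t$.

## 2. The scattering relations and the a priori estimate

Let $\phi\sim e^{ikx}$ ($x\to+\infty$) and $\phi_1\sim e^{-i\sqrt{k^2+c^2}\,x}$ ($x\to-\infty$) be the Jost solutions of $-f''+q_0f=k^2f$. Put
$$W=\phi_1\phi'-\phi_1'\phi,\qquad \psi=2ik\,\phi_1/W.$$
Let $R$ be the right reflection coefficient. Let $-\kappa_j^2$, with $c<\kappa_1<\dots<\kappa_N$ and $N\ge0$, be the eigenvalues, and let $\gamma_j=\|\phi(i\kappa_j,\cdot)\|_2^{-1}$. Set
$$\chi(s)=\frac{4s\sqrt{c^2-s^2}}{|W(is)|^2},\qquad b_s(k)=\frac{k-is}{k+is},\qquad B=\prod_{j=1}^Nb_{\kappa_j}.\tag{2.1}$$
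Let $\rho$ be the measure with density $\chi/2\pi$ on $(0,c)$ and masses $\gamma_j^2$ at the points $\kappa_j$. We call $f$ *symmetric* if $f(-\bar k)=\overline{f(k)}$.

**Lemma 2.1** ([EGLT, Sect. 2]; cf. [EGKT, Sect. 2]).

1. *The functions $\phi,\psi$ are symmetric. The function $\phi$ is analytic in $\mathbb C^+$ and continuous up to $\mathbb R$. The function $\psi$ is analytic in $\mathbb C^+\setminus(0,ic]$ apart from simple poles at $i\kappa_j$. It is continuous up to the boundary except at $ic$, where it is $O(|k-ic|^{-1/2})$.*
2. *For $k\in\mathbb R$ and $0<s<c$,*
$$\psi=\bar\phi+R\phi,\qquad \psi(is+0)-\psi(is-0)=i\chi(s)\phi(is),\qquad \operatorname{Res}_{i\kappa_j}\psi=i\gamma_j^2\phi(i\kappa_j).\tag{2.2}$$
3. *Let $\alpha=\frac12$ if $W(ic)\ne0$ and $\alpha=-\frac12$ otherwise. Then $\chi$ is continuous on $(0,c)$, $\chi(s)\asymp s(c-s)^\alpha$, and $\chi(s)(c-s)^{-\alpha}\to\chi_0>0$ as $s\to c$. Moreover, $1-|R(k)|^2\asymp|k|/(1+|k|)$.*

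In addition $R(k)=O(k^{-3})$. This is the error bound of the Liouville–Green approximation [O, Ch. 6], which applies by (1.3).

We extend $\phi$ and $\psi$ to $t>0$ by the second equation of the Lax pair,
$$f_t=(4k^2+2q)f_x-q_xf.\tag{2.3}$$
Put $\theta=kx+4k^3t$, $\lambda=k^2$ and $\Phi=\phi\psi$.

**Lemma 2.2.** *For all $x\in\mathbb R$ and $t\ge0$ the following hold.*

1. *Items 1 and 2 of Lemma 2.1 remain true with the same $R,\chi,\gamma_j$. The functions $\phi e^{-i\theta}$ and $\psi e^{i\theta}$ are bounded for large $k\in\overline{\mathbb C^+}$.*
2. *The function $G=-\Phi/(2ik)$ is a Herglotz function of $\lambda$. With $\pi A(\lambda)=\arg\Phi|_{\lambda+i0}$,*
$$\Phi=\exp\int\frac{A(z)\,dz}{z-\lambda},\qquad q(x,t)=-2\int A(z)\,dz.\tag{2.4}$$
*We have $0\le A\le1$ on $z<0$. Also, $|A|$ has an integrable majorant that is independent of $(x,t)$ and vanishes near $-\infty$.*
3. *With $C$ independent of $(x,t)$,*
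$$\int\phi(is)^2\,d\rho(s)+\int_{\mathbb R}\frac{|\psi|^2+(1-|R|^2)|\phi|^2}{1+k^2}\,dk\le C.\tag{2.5}$$

The proof is in Appendix A.

To prove a uniform asymptotic formula, it suffices to show that every sequence of admissible points $(x,t)$ with $t\to\infty$ has a subsequence along which the error tends to zero. From now on $(x,t)$ runs through such a sequence. We omit its index and pass to subsequences without comment. Constants are uniform along the sequence, and the subscript $\infty$ marks limits.

By Lemma 2.2 we may assume that $A\to A_\infty$ weakly in $L^1$. Then $\Phi\to\Phi_\infty$, the function $G_\infty$ is Herglotz, and
$$q(x,t)\to q_\infty=-2\int A_\infty(z)\,dz=\lim_{k\to i\infty}2k^2(\Phi_\infty-1).\tag{2.6}$$
So our task is to identify $\Phi_\infty$.

We will use two Cauchy representations. First let $h=e^{i\theta}P$, where $P$ is rational and $|P|\le C$ in $\mathbb C^+$. Apply Cauchy's formula to $\psi h/(k+ic)$. By (2.2) and (2.5),
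$$\psi h(k)=r(k)+i\int\frac{k+ic}{is+ic}\,\frac{\phi h(is)\,d\rho(s)}{k-is},\qquad |r(k)|\le\frac{C|k+ic|}{\sqrt{\operatorname{Im}k}},\tag{2.7}$$
where $r$ is analytic in $\mathbb C^+$.

Next let $E=e^{i\theta}\Pi$, where $\Pi$ is symmetric and analytic in $\mathbb C^+\setminus[ia,ic]$ for some $a\in[0,c]$. Suppose that $\Pi$ is continuous up to the boundary and at $\infty$, is unimodular on $\mathbb R$, and has no zeros except simple ones at some $i\kappa_j$. For $U=\phi/E$, apply Cauchy's formula to $kU/(k+ic)^2$. By (2.5) and Lemma 2.1,
$$U=\frac{(k+ic)^2}{k}\,(U_0+U_1+U_2),\qquad |U_0|\le\frac C{\sqrt{\operatorname{Im}k}},\qquad |U_1|\le\frac{C\int_a^c|U(is+0)|\,s\,ds}{\operatorname{dist}(k,[ia,ic])}.\tag{2.8}$$
Here $U_0$ is analytic in $\mathbb C^+$, $U_1$ is analytic off $[ia,ic]$, and $U_2$ is the sum of the principal parts at the poles. By (2.5) the values $\phi(i\kappa_j)$ are bounded. Hence $U_2\to0$ whenever $|E'(i\kappa_j)|\to\infty$ at these poles.

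Call a sequence of analytic functions *tempered* in a domain if it is bounded by a fixed power of $2+|k|+\operatorname{dist}(k,\text{boundary})^{-1}$. We use two standard facts (cf. [H, Sect. 3.1]). If a tempered sequence converges locally uniformly, then its boundary values on a segment converge as distributions. If a tempered function has boundary values in $L^2_{\rm loc}$, then it is locally of class $H^2$.

**Lemma 2.3.** *Let $|E|=1$ on $\mathbb R$. Suppose that $U=\phi/E$ and $V=\psi E$ are tempered and convergent in a rectangle standing on an interval $I\Subset\mathbb R\setminus\{0\}$.*

(a) *If $E$ is bounded and tends to $0$ in the rectangle, then $V_\infty=\overline{U_\infty}$ on $I$.*

(b) *If $1/E$ is bounded and tends to $0$ in the rectangle, then $\overline{V_\infty}=(1-|R|^2)U_\infty$ on $I$.*

*In both cases the boundary values are in $L^2_{\rm loc}(I)$, and $A_\infty(k^2)=0$ for a.e. $k\in I$.*

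*Proof.* By (2.2),
$$V=\bar U+R\,E^2U,\qquad (1-|R|^2)U=\bar V-\bar R\,E^{-2}V.$$
By (2.5), $U$ and $V$ are bounded in $L^2(I)$, so they converge weakly to the boundary values of their limits. In case (a), $E^2U$ is tempered, tends to zero, and is bounded in $L^2(I)$. It therefore tends to zero weakly, and so does $RE^2U$. Case (b) follows in the same way from the second identity. In both cases $\Phi_\infty=U_\infty V_\infty\ge0$ on $I$. ∎

Write
$$S(\kappa,\gamma^2)=\frac{4\kappa\gamma^2}{(1+\gamma^2/2\kappa)^2}=2\kappa^2\operatorname{sech}^2\Big(\frac12\log\frac{\gamma^2}{2\kappa}\Big).$$

**Lemma 2.4.** *Let $U_\infty$ be analytic in $\mathbb C^+$, and let $V_\infty$ be analytic there except for at most a simple pole at a point $i\kappa$. Suppose that both are symmetric and tempered away from $i\kappa$, and that $U_\infty V_\infty=\Phi_\infty$. Suppose also that $V_\infty=O((\operatorname{Im}k)^{-1/2})$ near $0$ and that $V_\infty=\overline{U_\infty}$ on $\mathbb R\setminus\{0\}$.*

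*If there is no pole, then $U_\infty=V_\infty=\pm1$ and $q_\infty=0$. If $\operatorname{Res}_{i\kappa}V_\infty=i\gamma^2U_\infty(i\kappa)$ with $\gamma^2\ge0$, then $q_\infty=-S(\kappa,\gamma^2)$.*

*Proof.* The formula $V_\infty(k)=U_\infty(-k)$ continues $V_\infty$ analytically to $\mathbb C^-$. By temperedness, $0$ and $\infty$ are at worst poles. The bound near $0$ excludes a pole there, and $V_\infty(k)V_\infty(-k)\to1$ gives $V_\infty(\infty)=\pm1$. Thus
$$\pm V_\infty=1+\frac{ip}{k-i\kappa},\qquad \Phi_\infty=1+\frac{p(p-2\kappa)}{k^2+\kappa^2}$$
for some constant $p$. The residue condition reads $p=\gamma^2(1-p/2\kappa)$. Now use (2.6). ∎

## 3. Asymptotics in the domain $4c^2t-M\log t\le x$

Define
$$\gamma_j^2(x,t)=\gamma_j^2e^{8\kappa_j^3t-2\kappa_jx}\prod_{l>j}\Big(\frac{\kappa_l-\kappa_j}{\kappa_l+\kappa_j}\Big)^2,$$
$$\beta_n^2(x,t)=\frac{\chi_0B(ic)^2}{2\pi}\,\frac{n!\,\Gamma(n+\alpha+1)}{(2c)^{2n}(16c^2t)^{2n+\alpha+1}}\,e^{2c(4c^2t-x)}.$$
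We may assume that all these quantities converge in $[0,\infty]$. In this domain $|e^{i\theta}|\le e^{-2c^2t\operatorname{Im}k}$ for $0\le\operatorname{Im}k\le c/2$ and large $t$, so Lemma 2.3(a) will apply.

**The case $x\ge4c^2t$.** All $\beta_n$ tend to $0$. Let $j_0$ be the largest index for which $\gamma_j^2(x,t)$ has a finite limit, with $j_0=0$ if there is none. Then $\gamma_j^2(x,t)\to0$ for $j<j_0$. Take
$$E=h=e^{i\theta}\prod_{j>j_0}b_{\kappa_j}.$$
By (2.8), $U=\phi/E$ has a limit that is analytic in $\mathbb C^+$. By dominated convergence $\int_0^c|h(is)|^2d\rho\to0$. So by (2.5) the interval $(0,c)$ does not contribute to the limit of (2.7). The residue of $V=\psi h$ at $i\kappa_j$, $j\le j_0$, is $i\gamma_j^2h(i\kappa_j)^2U(i\kappa_j)$. Lemmas 2.3 and 2.4 give
$$q_\infty=-S\big(\kappa_{j_0},\lim\gamma_{j_0}^2(x,t)\big),$$
or $q_\infty=0$ if $j_0=0$.

**The case $x\le4c^2t$.** All $\gamma_j^2(x,t)$ tend to $\infty$. By (2.8), $f=\phi e^{-i\theta}/B$ converges to a function analytic in $\mathbb C^+$. On $[c/2,c]$ put
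$$z=b_c(is),\qquad d\tau=e^{8s^3t-2sx}B(is)^2\,d\rho(s).$$
We have $8s^3t-2sx=2s(4c^2t-x)-8st(c^2-s^2)$, which is at most $2c(4c^2t-x)-6c^2t(c-s)$. The substitution $c-s=\zeta/(16c^2t)$ and dominated convergence give
$$\int|z|^l\,d\tau=\frac{\chi_0B(ic)^2}{2\pi}\,\frac{\Gamma(l+\alpha+1)+o(1)}{(2c)^l(16c^2t)^{l+\alpha+1}}\,e^{2c(4c^2t-x)}.$$
After rescaling, these are the moments of the Laguerre weight. Consequently, for fixed $n$, the monic orthogonal polynomial $P_n(z)$ of $\tau$ tends to $z^n$, and
$$\|P_n\|_\tau^2=\beta_n^2(1+o(1)),\qquad \Big\|\sum_{l\le n}a_lz^l\Big\|_\tau^2\asymp\sum_{l\le n}|a_l|^2\beta_l^2.\tag{3.1}$$

Let $n$ be the least index for which $\beta_n$ has a finite limit. Then $n\le\lceil cM\rceil$, and $\beta_l\to0$ for $l>n$. Expand $f=\sum_{l\le n}a_lz^l+O(z^{n+1})$. Since $\|f\|_\tau\le C$ by (2.5), formula (3.1) gives $a_l\to0$ for $l<n$. Hence, with $E=e^{i\theta}Bb_c^n$, the limit of $U=f/b_c^n$ is analytic in $\mathbb C^+$, and $U_\infty(ic)=\lim a_n$.

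Now use (2.7) with $h=e^{i\theta}BP_n(b_c)$. Away from $ic$ we have $h/E\to1$, so $V_\infty=\lim\psi h$. The measure $\phi h\,d\rho$ has bounded variation, and its variation outside any neighborhood of $c$ tends to zero. By orthogonality, its mass on $[c/2,c]$ is
$$\int fP_n\,d\tau=a_n\|P_n\|_\tau^2+O(\beta_n\beta_{n+1}).$$
Thus $V_\infty$ has at most a simple pole at $ic$, with residue $iU_\infty(ic)\lim\beta_n^2$. Lemmas 2.3 and 2.4 give $q_\infty=-S(c,\lim\beta_n^2)$.

Since $S(\kappa,\gamma^2)\to0$ as $\gamma^2\to0$ or $\infty$, we have proved the following.

**Theorem 3.1.** *Assume (1.2) and (1.3), and fix $M>0$. As $t\to\infty$, uniformly for $x\ge4c^2t-M\log t$,*
$$q(x,t)=-\sum_{j=1}^NS\big(\kappa_j,\gamma_j^2(x,t)\big)-\sum_{n=0}^{\lceil cM\rceil}S\big(c,\beta_n^2(x,t)\big)+o(1).\tag{3.2}$$

## 4. Reduction to the model problem in the domain $x\le4c^2t-M(t)\log t$

From now on $(4c^2t-x)/\log t\to+\infty$. Put $\xi=x/12t$ and $\sigma=\xi+(c^2-a^2)/2$. For $-c^2/2<\xi<c^2/3$, define $a=a(\xi)\in(0,c)$ by
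$$\int_0^a(s^2-\sigma)\sqrt{\frac{a^2-s^2}{c^2-s^2}}\,ds=0.\tag{4.1}$$
This determines $a$ uniquely, and $a(\xi)$ increases continuously from $0$ to $c$ (see [KM1] and [EGT, Lem. 2.1]). Clearly $0<\sigma<a^2$. For $\xi\le-c^2/2$ put $a=0$, so that $\sigma\le0$.

We call $[ia,ic]$ the *band*, write $\delta=c-a$, and assume $a\to a_\infty\in[0,c]$. Define
$$g(k)=12\int_{ic}^k(z^2+\sigma)\sqrt{\frac{z^2+a^2}{z^2+c^2}}\,dz,\qquad d\nu=\frac{12t}\pi(s^2-\sigma)\sqrt{\frac{s^2-a^2}{c^2-s^2}}\,ds\quad(a<s<c).$$
Let $\mathcal N$ be the total mass of $\nu$, and set
$$J(k)=\exp\Big(\frac1{\mathcal N}\int\log b_s(k)\,d\nu(s)\Big).$$
The function $J$ is single-valued and analytic in $\Omega=\mathbb C^+\setminus[ia,ic]$. It is unimodular on $\mathbb R$ and winds once around the band.

For $a>0$ let $K$ and $K'$ be the complete elliptic integrals of modulus $a/c$. The harmonic measure of the band in $\Omega$ is
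$$\omega(k)=\frac cK\operatorname{Im}\int_0^k\frac{dz}{\sqrt{(z^2+a^2)(z^2+c^2)}},$$
so that $\kappa=a\operatorname{sn}(K\omega(i\kappa))$ for $0\le\kappa\le a$. Let $\mathcal H_f$ be the Poisson integral in $\Omega$ of the data $f(s)$ on both sides of the band and $0$ on $\mathbb R$. By Green's formula, the outward flux of $\mathcal H_f$ through a curve surrounding the band is $2\pi\ell[f]$, where
$$\ell[f]=-\frac c{\pi K}\int_a^c\frac{f(s)\,ds}{\sqrt{(s^2-a^2)(c^2-s^2)}}.\tag{4.2}$$
In particular, $\ell[\log|J|]=1$.

**Lemma 4.1.**

(a) *The function $g$ is real on $\mathbb R$ and on both sides of the band, and $tg'(is+0)=-i\pi\nu'(s)$ for $a<s<c$. Moreover, $\operatorname{Im}g>0$ on $(0,ia)$, and $t\operatorname{Im}g(i\kappa_j)\to-\infty$.*

(b) *We have $e^{itg}=e^{i\theta}J^{\mathcal N}$ and $|J(k)|\asymp(\delta+|k-ic|)/|k+ic|$.*

(c) *If $a>0$, then $2K\mathcal N=c\big(2(a^2+c^2)t-x\big)$.*

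(d) *We have $\mathcal N\to\infty$. If $a_\infty=c$, then $\mathcal N\asymp t\delta$.*

*Proof.* (a) This follows from the definition, (4.1), and $\sigma\le a^2$.

(b) By the choice of $\sigma$, the difference $tg-\theta$ has a finite limit at infinity. This limit is real, because $g$ is real on $\mathbb R_+$, and imaginary, because $g$ is imaginary above $ic$. Hence it is zero. By (a), the bounded function $\log|e^{i(tg-\theta)}|-\mathcal N\log|J|$ is harmonic across the band. It vanishes on $\mathbb R$, and therefore identically.

Next, $\nu'(s)\sqrt{c-s}$ is increasing, and its values at $(a+c)/2$ and at $c$ are comparable. This gives the first of the estimates
$$\nu'(s)\le\frac{C\mathcal N}{\sqrt{\delta(c-s)}},\qquad \Big|\frac{\nu''(s)}{\nu'(s)}\Big|\le\frac C{\min(s-a,c-s)}.\tag{4.3}$$
The second follows from $s^2-\sigma\ge s^2-a^2$. By the first, the average of $\log|k\mp is|$ with respect to $\nu/\mathcal N$ is $\log(\delta+|k\mp ic|)+O(1)$. This yields the estimate of $|J|$.

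(c) On the band, $\mathcal N\log|J|=sx-4s^3t$. Apply $\ell$ to both sides.

(d) If $a_\infty<c$, then $\mathcal N\ge t/C$. If $a_\infty=c$, then $\sigma\to c^2/3$, so $\mathcal N\asymp t\delta$ and $K\asymp\log(1/\delta)$. By (c), $4c^2t-x\le C\mathcal N\log(Ct/\mathcal N)$. Along a subsequence with $\mathcal N$ bounded this would be $O(\log t)$, which is excluded. ∎

We now choose an integer $n$ with $|n-\mathcal N|\le2$ and put
$$\eta=\delta^{\,1+\alpha+2(n-\mathcal N)}.$$
If $a_\infty<c$, take $n=\lfloor\mathcal N\rfloor$, so that $\eta\asymp1$. If $a_\infty=c$, choose $n$ so that
$$\eta\to\eta_\infty<\infty,\qquad \delta^{-2}\eta\to\infty.\tag{4.4}$$
Along a subsequence, either the least $n$ with $\eta\le1$ or its predecessor has this property. Set
$$E=e^{i\theta}BJ^n=e^{itg}BJ^{n-\mathcal N},\qquad U=\phi/E,\qquad V=\psi E.$$
On the band put $w(s)=\chi(s)|E(is)|^2$. By Lemmas 2.1 and 4.1,
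$$w=\chi B^2|J|^{2(n-\mathcal N)},\qquad \delta\,w(s)\asymp\eta\,s\Big(\frac{c-s}\delta\Big)^\alpha.\tag{4.5}$$

To apply (2.7) we need a rational substitute for $J^n$. Write $d=\operatorname{dist}(k,[ia,ic])$.

**Lemma 4.2.** *There is a symmetric rational function $P$ with $|P|\le1$ in $\mathbb C^+$ such that*

(a) *$|J^n/P|\le C(1+\delta/d)^6$ in $\Omega$, and $J^n/P=\exp O(\delta/d)$ for $d\ge2\delta$;*

(b) *$|P|\le C|J|^n$ on $[0,ic]$.*

*Proof.* Let $m=n-4$ and $F(s)=(m/\mathcal N)\,\nu([a,s])$. Define $s_1,\dots,s_m$ by $F(s_j)=j-\frac12$, and put
$$Q=\prod_{j=1}^mb_{s_j},\qquad P=Q\,\frac{(k-ia)^2(k-ic)^2}{(k+ic)^4}.$$
Let $Z(z)=\lfloor z+\frac12\rfloor-z$, so that $|Z|\le\frac12$. Integration by parts gives
$$\log\frac Q{J^m}=i\int_a^cZ(F(s))\Big(\frac1{k-is}+\frac1{k+is}\Big)ds.\tag{4.6}$$
The modulus of this is at most $\int_a^c|k-is|^{-1}ds$. That integral is bounded both by $\delta/d$ and by $C+2\log(1+\delta/d)$. Combining this with Lemma 4.1(b), and with $J/b_c=\exp O(\delta/d)$ for $d\ge2\delta$, we get (a).

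For (b), let $k=i\kappa$ with $0\le\kappa\le c$, and put $\varepsilon=\min(|\kappa-a|,c-\kappa)$. We claim that
$$|Q/J^m|\le C(1+\delta/\varepsilon)^2.\tag{4.7}$$
This implies (b), because $|\kappa-a|\,|\kappa-c|\le\varepsilon(\varepsilon+\delta)$ and $|J|\asymp\varepsilon+\delta$.

For $\kappa<a$, (4.7) was just shown. For $a<\kappa<c$ with $\kappa\ne s_j$, take the real part of (4.6) as a principal value. The term with $1/(\kappa+s)$, and the range $|s-\kappa|>\varepsilon/2$ of the other term, contribute at most $C+\frac32\log(1+\delta/\varepsilon)$.

On the range $|s-\kappa|\le\varepsilon/2$, the second estimate in (4.3) gives $F'(s)\asymp F'(\kappa)$ and
$$\frac1{\kappa-s}=\frac{F'(s)}{F(\kappa)-F(s)}+O(1/\varepsilon).$$
Put $z_0=F(\kappa)$. Up to $O(1)$, this range therefore contributes
$$\int_0^Y\frac{Z(z_0-u)-Z(z_0+u)}u\,du$$
for some $Y>0$. The numerator is at most $2u$, so the part $u\le1$ is at most $2$. The numerator is also bounded and periodic with mean zero, so the part $u>1$ is $O(1)$. This proves (4.7). ∎

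Let $h=e^{i\theta}BP$. Then $|h|\le C|E|$ on $[0,ic]$. We claim that
$$\int_a^c|h(is)|^2d\rho\le C\eta,\qquad \int_0^a|h(is)|^2d\rho\to0,\qquad \int_a^c|U(is+0)|\,s\,ds\le C\delta\eta^{-1/2}.\tag{4.8}$$
The first bound follows from (4.5). The third follows from (4.5), (2.5) and the Cauchy–Schwarz inequality. For the second, note that
$$\operatorname{Im}g(is)=12\int_s^a(u^2-\sigma)\sqrt{\frac{a^2-u^2}{c^2-u^2}}\,du\ \ge0,\qquad 0<s<a,$$
and that this has a positive limit for $0<s<a_\infty$. Dominated convergence settles the case $a_\infty<c$, and the range $s<3c/4$ when $a_\infty=c$. In the remaining range put $s=c-\delta\zeta$. Its contribution is at most
$$C\eta\int_1^\infty\zeta^{\alpha+2(n-\mathcal N)}\exp\Big(-\frac{\mathcal N}C\int_1^\zeta\sqrt{1-1/u}\,du\Big)d\zeta,$$
which tends to zero.

We can now state the model problem.

**Lemma 4.3.** *The functions $U,V$ converge to limits with $U_\infty V_\infty=\Phi_\infty$, and the following hold.*

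(a) *We have $A_\infty=0$ on $(0,\infty)$. If $a_\infty>0$, then $V_\infty=\overline{U_\infty}$ on $\mathbb R\setminus\{0\}$.*

(b) *If $a_\infty<c$, then $U_\infty$ and $V_\infty$ are analytic and tempered in $\mathbb C^+\setminus[ia_\infty,ic]$. On the right side of the open band their boundary values are in $L^2_{\rm loc}$ and satisfy*
$$\overline{V_\infty}=-iw_\infty U_\infty,\tag{4.9}$$
*where $w_\infty=\lim w$ is continuous and positive.*

(c) *If $a_\infty=c$, then $U_\infty,V_\infty$ satisfy the hypotheses of Lemma 2.4 with $\kappa=c$. The residue of $V_\infty$ is $i\Lambda$ with $\Lambda$ real, and $\Lambda=0$ if $\eta_\infty=0$.*

(d) *If $a_\infty=c$ and $\eta_\infty>0$, put $k=ic-i\delta\zeta$. Then $u(\zeta)=\lim U$ and $v(\zeta)=\lim\delta V$ are analytic and tempered in $\mathbb C\setminus[0,1]$, and*
$$u=U_\infty(ic)+O(\zeta^{-1}),\qquad v=-\Lambda\zeta^{-1}+O(\zeta^{-2}),\qquad\zeta\to\infty.$$
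*On the upper side of $(0,1)$ they satisfy (4.9) with $\tilde w=\lim\delta w$ in place of $w_\infty$.*

*Proof.* We estimate $U$ by (2.8), where $U_2\to0$ by Lemma 4.1(a). We estimate $V=\psi h\cdot J^n/P$ by (2.7) and Lemma 4.2. By (2.5) and (4.8), the measure $\phi h\,d\rho$ has variation $O(\eta^{1/2})$ on $[a,c]$ and $o(1)$ elsewhere. So $U$ and $V$ are tempered in $\mathbb C^+\setminus[0,ic]$ away from the points $i\kappa_j$. Their limits are analytic and tempered off the limiting band.

(a) On $\mathbb R$, $g'$ has the sign of $k^2+\sigma$. Let $I$ be an interval on which $k$ and $k^2+\sigma$ stay away from zero. In a fixed rectangle above $I$ we have $\pm\operatorname{Im}g\ge\operatorname{Im}k/C$, where $\pm$ is that sign. If $\sigma\to-\infty$, this is seen by considering $g/|\sigma|$. Since $|B|\asymp|J|\asymp1$ in the rectangle, Lemma 2.3 applies. Only its case (a) occurs when $a_\infty>0$.

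(b) On the right side of the band, (2.2) reads $\psi-\bar\psi=i\chi\phi$. Multiplying by $\bar E$ we get
$$\Theta V-\bar V=iwU,\qquad \Theta=\bar E/E=e^{-2i(n/\mathcal N)tg}.\tag{4.10}$$
By Lemma 4.1(a),(d), $\Theta$ is analytic, bounded, and tends to $0$ in a rectangle to the right of any compact part of the open band. Hence $\Theta V\to0$ as a distribution on the band.

On the band, $\log(|J|/\delta)$ is a cubic polynomial in $(c-s)/\delta$ that is bounded on $[0,1]$. So $w$ converges locally uniformly. By (2.5), $\int w|U|^2ds\le C$, so $wU\to w_\infty U_\infty$ weakly in $L^2_{\rm loc}$. This gives (4.9).

(c) By (4.4), $\delta\eta^{-1/2}\to0$, so $U_1\to0$ in (2.8). By Lemma 4.2(a), $V_\infty=\lim\psi h$. The claim follows from (2.7), with $\Lambda=\lim\int_a^c\phi h\,d\rho$.

(d) In the variable $\zeta$, the term $U_1$ is $O(1/\operatorname{dist}(\zeta,[0,1]))$. The limit of $\delta\psi h$ is $\int(\zeta'-\zeta)^{-1}d\mu(\zeta')$, where $\mu$ is a finite signed measure on $[0,1]$ of total mass $\Lambda$. Together with Lemma 4.2(a), this gives the bounds and the expansions.

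Now multiply (4.10) by $\delta$ and repeat the proof of (b). We have $\int\delta w\,|U|^2d\zeta\le C$, and $\delta w$ converges locally uniformly by Lemma 2.1. Finally, $\mathcal N^{-1}\,d(tg)/d\zeta$ has a zero-free analytic limit near $(0,1)$, so $\Theta$ again tends to $0$. ∎

## 5. Solution of the model problem

For $-6c^2t<x<4c^2t$ define
$$q^{\rm ell}(x,t)=c^2-a^2-2c^2\operatorname{dn}^2(y)=-c^2-a^2+2a^2\operatorname{sn}^2(y),\tag{5.1}$$
where the modulus is $a/c$ and
$$y=c\big(2(a^2+c^2)t-x\big)+D-K,\qquad D=\frac c\pi\int_a^c\frac{\log\big(\chi(s)B(is)^2\big)\,ds}{\sqrt{(s^2-a^2)(c^2-s^2)}}.$$
For $x\le-6c^2t$ put $q^{\rm ell}=-c^2$. By (4.2), (4.5) and Lemma 4.1(c),
$$\ell[\log w]=2n-1-y/K.\tag{5.2}$$
We show that $q^{\rm ell}(x,t)\to q_\infty$.

**The case $0<a_\infty<c$.** In this case we write $a$, $\Omega$, $\omega$, $\ell$ for the limiting objects. By (4.9), $\Phi_\infty=iw_\infty|U_\infty|^2$ on the right side of the band. Hence $A_\infty=\frac12$ on $(-c^2,-a^2)$.

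On $(-\infty,-c^2)$ and on $(-a^2,0)$, the Herglotz function $G_\infty$ is real analytic and increasing. It is positive on the first interval, since it vanishes at $-\infty$. On the second it changes sign at most once. So for some $\kappa\in[0,a]$ we have $A_\infty=1$ on $(-a^2,-\kappa^2)$, and $A_\infty=0$ outside $(-c^2,-\kappa^2)$. Therefore
$$\Phi_\infty=\frac{k^2+\kappa^2}{\sqrt{(k^2+a^2)(k^2+c^2)}},\qquad q_\infty=-c^2-a^2+2\kappa^2.\tag{5.3}$$
It remains to find $\kappa$. If $0<\kappa<a$, exactly one of $U_\infty,V_\infty$ vanishes at $i\kappa$. Let $\mathcal G$ be the Green function of $\Omega$ with pole at $i\kappa$, and put $\mathcal G=0$ if $\kappa\in\{0,a\}$.

**Lemma 5.1.** *For one choice of the sign, $\log|V_\infty/U_\infty|=\mathcal H_{\log w_\infty}\pm\mathcal G$.*

*Proof.* Choose the sign so that the difference $H$ of the two sides is harmonic in $\Omega$.

Near an interior point of a side of the band, let $f$ be analytic with $2\log|f|=\mathcal H_{\log w_\infty}$. Then $|f|^2$ is continuous up to the band and equals $w_\infty$ there. The functions $U_\infty f$ and $V_\infty/f$ are locally of class $H^2$. By (4.9) and symmetry, $\overline{V_\infty/f}=\mp iU_\infty f$ on the boundary. By the reflection principle, both functions continue analytically across the band. They have no zeros there, since their product is $\Phi_\infty$. Hence $H$ is continuous up to the band and vanishes on it. The same argument with $f=1$ applies on $\mathbb R\setminus\{0\}$.

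There remain the points $ia$, $ic$, $0$, $\infty$. Since $V_\infty/U_\infty=V_\infty^2/\Phi_\infty=\Phi_\infty/U_\infty^2$, temperedness gives
$$|H|\le C\log\big(2+|k|+\operatorname{dist}(k,\partial\Omega)^{-1}\big).$$
Map a neighborhood of such a point in $\Omega$ onto a half-disc, and extend $H$ by odd reflection. We obtain a harmonic function in a punctured disc that is $O(\log(1/|\operatorname{Im}z|))$. By the mean value property it is $O(\log(1/|z|))$. Since it is odd, the singularity is removable. The maximum principle now gives $H=0$. ∎

Take a curve that closely surrounds the band. The winding number of $V_\infty/U_\infty=\Phi_\infty/U_\infty^2$ along it has the same parity as that of $\Phi_\infty$. By (5.3), it is odd if $\kappa<a$ and even if $\kappa=a$. The flux of $\mathcal G$ through the curve is $2\pi\omega(i\kappa)$ if $\kappa<a$, while $\omega(ia)=1$. So in all cases Lemma 5.1 gives
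$$\ell[\log w_\infty]\pm\omega(i\kappa)\in2\mathbb Z+1.$$
By (4.5) and dominated convergence, the left side of (5.2) tends to $\ell[\log w_\infty]$. Hence $y/K\to\pm\omega(i\kappa)$ modulo $2$, and $a^2\operatorname{sn}^2(y)\to\kappa^2$. Comparing (5.1) with (5.3) gives $q^{\rm ell}\to q_\infty$.

**The case $a_\infty=c$.** Put $y_n=y-2nK$. Let $\langle\cdot\rangle$ denote the average with respect to $ds/\sqrt{(s^2-a^2)(c^2-s^2)}$, a measure of total mass $K'/c$. By (5.2),
$$\langle\log w\rangle=\frac\pi{K'}(K+y_n).$$
We have $K'=\pi/2+O(\delta)$ and $e^{2K}=(8c/\delta)(1+o(1))$. By (4.5), $\langle\log w\rangle=O(\log(1/\delta))$. Therefore
$$\exp\langle\log(\delta w)\rangle=8c\,e^{2y_n}(1+o(1)),\qquad e^{2y_n}\asymp\eta.\tag{5.4}$$

Suppose that $\eta_\infty=0$. Then $q_\infty=0$ by Lemmas 4.3(c) and 2.4. By (4.4) and (5.4), $y_n\to-\infty$ and $y_n+2K\to+\infty$. The function $\operatorname{dn}$ is even, $2K$-periodic and decreasing on $[0,K]$, and it tends to $\operatorname{sech}$ locally uniformly. Hence $q^{\rm ell}\to0$.

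Suppose now that $\eta_\infty>0$. Then $y_n$ has a finite limit $y_*$, and $q^{\rm ell}\to-2c^2\operatorname{sech}^2y_*$. We use Lemma 4.3(d).

If $uv\equiv0$, then $u\equiv v\equiv0$ by (4.9). This would give $\Lambda=U_\infty(ic)=0$, contradicting Lemma 2.4. So $uv=\lim2c\delta G$ is a nonzero Herglotz function of $\zeta$. It is real analytic outside $[0,1]$, vanishes at infinity, and has argument $\pi/2$ on $(0,1)$. Its exponential representation gives
$$uv=-\frac{\Lambda U_\infty(ic)}{\sqrt{\zeta(\zeta-1)}},\qquad \Lambda U_\infty(ic)>0.$$
Thus $v/u$ has a simple zero at $\infty$, and no other zeros or poles.

The proof of Lemma 5.1 applies in the domain $\overline{\mathbb C}\setminus[0,1]$. It shows that $\log|v/u|$ is the Poisson integral of $\log\tilde w$ minus the Green function with pole at $\infty$. That Green function is $\log|4\zeta|+o(1)$. Letting $\zeta\to\infty$, and using dominated convergence and (5.4), we find
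$$\frac\Lambda{U_\infty(ic)}=\frac14\exp\Big(\frac1\pi\int_0^1\frac{\log\tilde w\,d\zeta}{\sqrt{\zeta(1-\zeta)}}\Big)=2c\,e^{2y_*}.$$
By Lemma 2.4, $q_\infty=-S(c,2ce^{2y_*})=-2c^2\operatorname{sech}^2y_*$, as required.

## 6. Asymptotics in the domain $x\le-6c^2t+o(t)$

The remaining case is $a_\infty=0$. It covers the back front, approached from either side, and everything to its left, including sequences with $x/t\to-\infty$.

By Lemma 4.3(a), $A_\infty=0$ on $(0,\infty)$. By (4.9), $A_\infty=\frac12$ on $(-c^2,0)$. On $(-\infty,-c^2)$ the function $G_\infty$ is analytic and positive, so $A_\infty=0$ there. Hence $q_\infty=-c^2$ by (2.6). Since $|q^{\rm ell}+c^2|\le a^2\to0$, we again have $q^{\rm ell}\to q_\infty$. This completes the proof of our main result.

**Theorem 6.1.** *Assume (1.2) and (1.3), and let $M(t)\to+\infty$. With $q^{\rm ell}$ given by (5.1), and equal to $-c^2$ for $x\le-6c^2t$,*
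$$\lim_{t\to\infty}\ \sup_{x\le4c^2t-M(t)\log t}\big|q(x,t)-q^{\rm ell}(x,t)\big|=0.$$

A diagonal argument shows that Theorem 3.1 remains true for some slowly growing $M(t)\to\infty$. This gives the following.

**Corollary 6.2.** *There is a function $M(t)\to\infty$ with the following property. Let $q^{\rm as}$ equal $q^{\rm ell}$ for $x<4c^2t-M(t)\log t$, and the sum of solitons (3.2) with $M=M(t)$ otherwise. Then*
$$\|q(\cdot,t)-q^{\rm as}(\cdot,t)\|_{L^\infty(\mathbb R)}\to0.$$

**Remark 6.3.** Theorem 6.1 fails for large constant $M$. To see this, fix $n$, put $\mu=n+(1+\alpha)/2$, and let $\delta\to0$ with $y-2nK$ bounded. Then
$$\mathcal N=4c^2t\delta\,(1+o(1)),\qquad e^{2D}=\chi_0B(ic)^2(\delta/4)^\alpha(1+o(1)),$$
and Lemma 4.1(c) gives $\mathcal N\to\mu$. Therefore
$$\frac{2c\,e^{2(y-2nK)}}{\beta_n^2(x,t)}\to\frac{2\pi\,\mu^{2\mu}e^{-2\mu}}{n!\,\Gamma(n+\alpha+1)}=1+\frac1{48\mu}+O(\mu^{-2}).$$
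So, for large $n$, formula (5.1) displaces the $n$-th asymptotic soliton of (3.2) by a small but nonzero distance. This mismatch was observed for the modified KdV equation in [KM2], [BM].

## Appendix A. The scattering solutions at time $t$

*Proof of Lemma 2.2.* On each strip $0\le t\le T$, the functions $q,q_x,q_{xx},q_{xxx},q_t$ are bounded and continuous. Hence (2.3) is compatible with $f_{xx}=(q-\lambda)f$. At fixed $x$ it becomes the system
$$\partial_t\begin{pmatrix}f\\f_x\end{pmatrix}=\begin{pmatrix}-q_x&4\lambda+2q\\(4\lambda+2q)(q-\lambda)-q_{xx}&q_x\end{pmatrix}\begin{pmatrix}f\\f_x\end{pmatrix}.\tag{A.1}$$
Its propagator is entire in $\lambda$, is real for real $\lambda$, and has determinant one. So items 1 and 2 of Lemma 2.1 persist, and so does the identity $\psi\phi_x-\psi_x\phi=2ik$.

By Gronwall's inequality the propagator is bounded uniformly in $x$. Thus $\phi$ and $\psi$ remain square integrable near $+\infty$ and $-\infty$, respectively. Therefore $G$ is the diagonal Green function of $-\partial_x^2+q(\cdot,t)$, and it is Herglotz.

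Let $p=ik+q/(2ik)$. In the basis $(1,p)^\top$, $(1,-p)^\top$, the matrix of the system (A.1) is $\operatorname{diag}(4ik^3,-4ik^3)+O(1)$ for large complex $k$. Hence $\phi$ and $\psi$ are bounded for large real $k$, and are $O(e^{C|k|^3})$ for large $k\in\mathbb C^+$.

In the sector $\pi/6\le\arg k\le5\pi/6$ we have the standard expansions of the Weyl functions,
$$\phi_x/\phi=p+O(k^{-2}),\qquad \psi_x/\psi=-p+O(k^{-2}),\tag{A.2}$$
uniformly for $0\le t\le T$. By (2.3), $\phi_t/\phi=4ik^3+O(1)$ and $\psi_t/\psi=-4ik^3+O(1)$ in this sector. So $\phi e^{-i\theta}$ and $\psi e^{i\theta}$ are bounded there for large $k$. The Phragmén–Lindelöf theorem, applied in the two remaining sectors of opening $\pi/6$, completes the proof of item 1.

The function $G$ is analytic and positive for $\lambda<-\kappa_*^2$, where $\kappa_*=\max\operatorname{supp}\rho$. So $A=0$ there, and $0\le A\le1$ on $(-\kappa_*^2,0)$. For $\lambda=k^2>0$, (2.2) gives
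$$\Phi=|\phi|^2\big(1+R\phi/\bar\phi\big),$$
and hence $|A(\lambda)|\le|R(k)|/2$. This bound is integrable in $\lambda$, because $R=O(k^{-3})$. By (A.2), $\Phi=1+q/(2k^2)+O(k^{-3})$ as $k\to i\infty$. The exponential representation of the Herglotz function $G$ now gives (2.4), which proves item 2.

By (2.4), $G(-\kappa_*^2-1)$ is bounded uniformly in $(x,t)$. On the other hand, $G$ is the Stieltjes transform of a positive measure. By (2.2), this measure is $\phi(is)^2d\rho(s)$ at $\lambda=-s^2$, and it is
$$\frac1{2\pi}\big(|\psi|^2+(1-|R|^2)|\phi|^2\big)\,dk$$
at $\lambda=k^2>0$. This proves (2.5). ∎
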